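\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfR}{{\mathbb R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\barg}{\overline{g}}
\newcommand{\barn}{\overline{\nabla}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Mean curvature flows reaching the apex]{Self-similar limits of mean curvature flows reaching the apex of a Riemannian cone manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futaki, Hattori and Yamamoto showed that a type $\mathrm I_c$ singularity of the mean curvature flow on a Riemannian cone manifold is modeled on a self-similar solution. In this paper we show that every compact flow which reaches the apex has a nonzero self-similar limit in the weak sense. Under the type I bound alone the convergence is smooth, and the limit meets the apex in finitely many asymptotically Euclidean discs. We also prove that type I implies type $\mathrm I_c$ at the apex unless the link contains a totally geodesic unit hemisphere of the dimension of the flow. For real analytic links, and for hypersurfaces over any smooth link, this criterion is necessary and sufficient.
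\end{abstract}

\maketitle

\section{Introduction}

Let $(N,g)$ be a closed Riemannian manifold of dimension $n$, and let $C(N)=N\times\bfR^+$ be its cone, with the metric $\barg=dr^2+r^2g$. The apex is not a point of $C(N)$. We consider a closed manifold $M$ of dimension $m$, $1\le m\le n$, and a mean curvature flow $F:M\times[0,T)\to C(N)$ with $T<\infty$. Thus the immersions $F_t=F(\cdot,t)$ satisfy
\[
\frac{\partial F}{\partial t}=H,
\]
where $H$ is the trace of the second fundamental form $\II$.

The role of the position vector is played by $X=r\,\partial/\partial r$. An immersion into $C(N)$ is a shrinking self-similar solution, or a \emph{self-shrinker}, if
\begin{equation}\label{shrinker}
H=-\tfrac12X^\perp .
\end{equation}
Writing $D_\lambda(y,r)=(y,\lambda r)$, the parabolic rescaling of $F$ is $F^\lambda_s=D_\lambda\circ F_{T+s/\lambda^2}$ for $-\lambda^2T\le s<0$.

In Euclidean space, Huisken \cite{Huisken} proved that the rescalings of a type I singularity subconverge to a self-shrinker. Futaki, Hattori and Yamamoto \cite[Theorem 1.2]{FHY} obtained the corresponding result at the apex of a cone, along suitably chosen times, for singularities of \emph{type $\mathrm I_c$}; see also the survey \cite{Futaki}. These are defined by three conditions, in which $C_0,K_1,K_2$ are positive constants:
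\begin{enumerate}
\item[(a)] $\max_M|\II_t|^2\le C_0/(T-t)$ for all $t$, that is, $F$ is of type I;
\item[(b)] $r(F_t(p))\to0$ as $t\to T$ for some $p\in M$;
\item[(c)] $K_1(T-t)\le\min_Mr^2(F_t)\le K_2(T-t)$ for all $t$.
\end{enumerate}
Condition (c) has no counterpart in Huisken's theorem. It keeps the rescaled flows away from the apex, near which the curvature of $C(N)$ is in general unbounded. The aim of this paper is to remove (a) and (c), to recover smooth convergence from (a) without (c), and to find out when (c) is automatic.

\begin{definition}
We say that $F$ \emph{reaches the apex} if $\liminf_{t\to T}\min_Mr(F_t)=0$. We say that $F$ is \emph{of type $\mathrm I$ near the apex} if, for each $R>0$, the function $(T-t)|\II|^2$ is bounded on $\{r^2(F_t)\le R(T-t)\}$. A \emph{unit $m$-hemisphere} in $N$ is a totally geodesic isometric immersion into $N$ of an open hemisphere $S^m_+$ of the unit sphere $S^m$.
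\end{definition}

The first two properties follow from (b) and (a) respectively. If $F$ does not reach the apex, its rescalings leave every compact set. By the monotonicity formula of \cite{FHY}, the density
\[
\Theta=\lim_{t\to T}\int_{M_t}\rho_T,\qquad
\rho_T=\frac1{(4\pi(T-t))^{m/2}}\exp\Bigl(-\frac{r^2}{4(T-t)}\Bigr),
\]
always exists. Here $\int_{M_t}$ denotes integration over $(M,F_t^*\barg)$. Our first result has no curvature assumption.

\begin{theorem}\label{weak}
Suppose that $F$ reaches the apex. Then $\min_Mr^2(F_t)\le2m(T-t)$ for all $t$, and $\Theta\ge\theta$ for a constant $\theta>0$ depending only on $(N,g)$ and $m$. Every sequence $\lambda_i\to\infty$ has a subsequence for which there is an integral $m$-varifold $W$ in $C(N)$, with weight measure $\mu$, such that:
\begin{enumerate}
\item $W$ satisfies \eqref{shrinker} weakly, and $\int(4\pi)^{-m/2}e^{-r^2/4}d\mu=\Theta$;
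\item for every $s<0$, the volume measure of $F^{\lambda_i}_s$ converges to the weight of the dilation of $W$ by $\sqrt{-s}$;
\item $\min_Mr(F^{\lambda_i}_{-1})\to\inf_{\spt\mu}r$.
\end{enumerate}
Condition {\rm(c)} holds if and only if $\inf_{\spt\mu}r>0$ for every such limit.
\end{theorem}

We say that immersions $F_i:M\to C(N)$ \emph{converge smoothly} to a proper immersion $F_\infty:M_\infty\to C(N)$ if there are an exhaustion of $M_\infty$ by open sets $U_i$ and embeddings $\phi_i:U_i\to M$ with two properties. First, $F_i\circ\phi_i\to F_\infty$ in $C^\infty_{\rm loc}$. Second, no sheet is lost: for each compact $K\subset C(N)$ there is a compact $K'\subset M_\infty$ with $F_i^{-1}(K)\subset\phi_i(K')$ for large $i$. The manifold $M_\infty$ may be disconnected.

\begin{theorem}\label{main}
Suppose that $F$ reaches the apex and is of type $\mathrm I$ near the apex. Then every sequence $\lambda_i\to\infty$ has a subsequence for which the following hold.
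\begin{enumerate}
\item There is a nonempty properly immersed self-shrinker $F_\infty:M_\infty\to C(N)$ such that $F^{\lambda_i}_s$ converges smoothly to $D_{\sqrt{-s}}\circ F_\infty$ for every $s<0$.
\item There is an integer $k$, $0\le k\le\Theta$, such that for small $a>0$ the set $\{r(F_\infty)<a\}$ is covered by $k$ disjoint open subsets of $M_\infty$, each of which is the image of a punctured ball about $0\in\bfR^m$ under a homeomorphism $\Psi$. We have $r(F_\infty(\Psi(x)))=|x|+O(|x|^2)$, and the local bi-Lipschitz constant of $\Psi$ at $x$ is $1+O(|x|^2)$.
\item If $k\ge1$, then $N$ contains a unit $m$-hemisphere.
\end{enumerate}
\end{theorem}

Thus $M_\infty$ becomes complete when its $k$ punctures are filled in. Condition (c) says precisely that $k=0$ for every limit, so Theorem \ref{main} contains \cite[Theorem 1.2]{FHY}. It also shows that, for these flows, (c) is automatic when $\Theta<1$. The next theorem relates (c) to the geometry of $N$.

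\begin{theorem}\label{criterion}
\begin{enumerate}
\item $N$ contains no unit $m$-hemisphere if and only if there is $\kappa>0$ such that every closed immersed $m$-manifold in $C(N)$ satisfies
\begin{equation}\label{gap}
\max|\II|\cdot\min r\ge\kappa .
\end{equation}
\item In that case every flow reaching the apex has $\max_M|\II_t|^2\ge\kappa^2/(2m(T-t))$. If it satisfies {\rm(a)}, then it is of type $\mathrm I_c$ with $K_1=\kappa^2/C_0$ and $K_2=2m$.
\item Suppose that some unit $m$-hemisphere in $N$ extends to a totally geodesic immersion, not necessarily isometric, of a neighborhood of the closed hemisphere. Then there is a mean curvature flow $F:S^m\times[0,T)\to C(N)$ with bounded second fundamental form and $\min r(F_t)\le3m(T-t)$. It satisfies {\rm(a)} and {\rm(b)} but not {\rm(c)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Assume that $g$ is real analytic, or $m=n$, or $m=1$. Then the following are equivalent.
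\begin{enumerate}
\item[(i)] $N$ contains no unit $m$-hemisphere.
\item[(ii)] Every $m$-dimensional type $\mathrm I$ flow reaching the apex is of type $\mathrm I_c$.
\item[(iii)] No $m$-dimensional flow with bounded $\II$ reaches the apex.
\end{enumerate}
If $N$ is a connected Einstein manifold which does not have constant curvature $1$, then these statements hold for $m=n\ge2$.
\end{corollary}

In particular the equivalence applies to all Calabi-Yau cones over Sasaki-Einstein manifolds. We do not know whether (ii) implies (i) when $g$ is only smooth and $1<m<n$. The examples in section 7 show that the constant $2m$ is optimal, that a subsequence is needed in general, and that the compactness of $N$, which is implicit in \cite{FHY}, cannot be dropped.

Weak self-similar limits at smooth points of the ambient space are due to Ilmanen \cite{Ilmanen} and White \cite{White}, and the existence part of Theorem \ref{weak} follows their scheme. Yamamoto \cite{Yamamoto} extended Huisken's theorem to smooth shrinking Ricci solitons. Curves on surfaces with conical points are studied by Ma \cite{Ma} and by Roidos and Savas-Halilaj \cite{RS}, and totally geodesic submanifolds of cones by Lorenzo-Naveiro and Rodr\'iguez-V\'azquez \cite{LR}. The main new ingredient here is Proposition \ref{sheet}. It says that a sheet with bounded second fundamental form which passes close to the apex is almost Euclidean up to a fixed radius, although the ambient curvature is unbounded.

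In section 2 we prove upper and lower volume estimates, and in section 3 we deduce Theorem \ref{weak}. Section 4 treats sheets close to the apex. Theorem \ref{main} is proved in section 5, and Theorem \ref{criterion} and its corollary in section 6. Section 7 contains the examples and a case in which the limit is unique.

\section{Volume estimates on Riemannian cone manifolds}

The Levi-Civita connection of the cone satisfies $\barn X=\mathrm{Id}$. Hence, on any immersed submanifold,
\begin{equation}\label{hess}
\mathrm{Hess}(r^2/2)(v,v)=|v|^2+\la\II(v,v),X\ra .
\end{equation}
Along the flow this gives $(\partial_t-\Delta)(r^2+2mt)=0$, as in \cite[section 3]{FHY}. We also use the monotonicity formula \cite[Theorem 4.1]{FHY}:
\begin{equation}\label{mono}
\frac d{dt}\int_{M_t}\rho_{T'}=-\int_{M_t}\rho_{T'}\Bigl|H+\frac{X^\perp}{2(T'-t)}\Bigr|^2\qquad(t<\min\{T,T'\}).
\end{equation}
It is stated there for $T'=T$, and the computation is the same for any $T'$. The rescalings $F^\lambda$ are mean curvature flows, and $\int_{M^\lambda_s}\rho_0=\int_{M_t}\rho_T$ for $t=T+s/\lambda^2$, by \cite[Propositions 5.1 and 5.2]{FHY}.

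\begin{lemma}\label{sphere}
If $M$ is connected and $F$ reaches the apex, then
\[
\min_Mr^2(F_t)\le2m(T-t)\le\max_Mr^2(F_t)\qquad\text{for all }t\in[0,T).
\]
\end{lemma}

\begin{proof}
By the maximum principle $\min r^2+2mt$ is nondecreasing, and by assumption its limit is $2mT$. Likewise $\max r^2+2mt$ is nonincreasing. It exceeds $2mt$ for every $t<T$, so it is at least $2mT$.
\end{proof}

\begin{lemma}\label{upper}
There is a constant $C$, depending on $F$, such that $\Vol\{r(F_t)<a\}\le Ca^m$ for all $a>0$ and $t\in[T/2,T)$.
\end{lemma}

\begin{proof}
Formula \eqref{mono} with $T'=t+a^2$ gives
\[
(4\pi a^2)^{-m/2}e^{-1/4}\Vol\{r(F_t)<a\}\le\int_{M_0}\rho_{T'}\le(2\pi T)^{-m/2}\Vol(M,F_0^*\barg).\qedhere
\]
\end{proof}

The next lemma is a form of Brakke's clearing out lemma \cite{Brakke}. We prove it with Ecker's localization of the monotonicity formula \cite{Ecker}.

\begin{lemma}\label{lower}
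There are $a_0\in(0,1/4]$ and $c>0$, depending only on $(N,g)$ and $m$, with the following property. Let $x\in F_{t_0}(M)$ and $0<a\le a_0r(x)$, and suppose that the flow is defined at $t_1=t_0-a^2/(4m+2)$. Then $\Vol F_{t_1}^{-1}(B(x,2a))\ge ca^m$.
\end{lemma}

\begin{proof}
By scaling let $r(x)=1$. Embed $\{1/4\le r\le4\}$ isometrically in some $\bfR^q$. In this region the Euclidean mean curvature vector $H_E$ of $F_t$ satisfies $|H-H_E|\le b$, where $b$ depends only on $m$ and the embedding. Choose $a_0$ so that $2a_0b\le1$, and so that for $a\le a_0$ the Euclidean ball of radius $a$ about $x$ meets the region inside $B(x,2a)$.

Let $\Phi(y,t)=(4\pi(t_0-t))^{-m/2}e^{-|y-x|^2/4(t_0-t)}$ and $w=(D\log\Phi)^\perp$. Huisken's identity $\partial_t\Phi+\mathrm{div}_MD\Phi=-|w|^2\Phi$ gives
\[
\Bigl(\frac d{dt}+\Delta-\la H,H_E\ra\Bigr)\Phi
=\Bigl(\frac{|H-H_E|^2}4-\Bigl|w-\frac{H+H_E}2\Bigr|^2\Bigr)\Phi\le\frac{b^2}4\Phi .
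\]
Where $|y-x|\le a$ we have $(\frac d{dt}-\Delta)|y-x|^2\ge-2m-2ab\ge-(2m+1)$. Therefore
\[
\varphi=\Bigl(1-\frac{|y-x|^2+(2m+1)(t-t_1)}{a^2}\Bigr)_+^3
\]
satisfies $(\frac d{dt}-\Delta)\varphi\le0$ for $t\ge t_1$. It follows that $e^{-b^2t/4}\int_{M_t}\varphi\Phi$ is nonincreasing on $[t_1,t_0)$. As $t\to t_0$, the integral has limit at least $\varphi(x,t_0)=1/8$. Hence $\int_{M_{t_1}}\varphi\Phi\ge e^{-1}/8$. At time $t_1$ the integrand is at most $C(m)a^{-m}$ and vanishes outside $B(x,2a)$, which proves the lemma.
\end{proof}

\section{Parabolic rescaling without curvature assumptions}

In this section we prove Theorem \ref{weak}. A component of $M$ which does not reach the apex stays in a region $\{r\ge c\}$ with $c>0$. It contributes neither to $\Theta$ nor to the limits. So in this section and in section 5 we assume that every component reaches the apex.

The normalized flow $\tF_\tau=D_{e^{\tau/2}}\circ F_{T-e^{-\tau}}$ has velocity $H+X/2$. After composing with diffeomorphisms of $M$, we may assume that
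\[
\frac{\partial\tF}{\partial\tau}=V:=H+\tfrac12X^\perp .
\]
Up to parametrization we have
\begin{equation}\label{relation}
F^\lambda_s=D_{\sqrt{-s}}\circ\tF_{2\log\lambda-\log(-s)} .
\end{equation}
Let $\mu_\tau$ be the volume measure of $\tF_\tau$, pushed forward to $C(N)$, and put $\nu_\tau=(4\pi)^{-m/2}e^{-r^2/4}\mu_\tau$. For $\varphi\in C^1(C(N))$ the first variation formula gives
\begin{equation}\label{variation}
\frac d{d\tau}\int\varphi\,d\nu_\tau=\int\bigl(\la\barn\varphi,V\ra-\varphi|V|^2\bigr)d\nu_\tau ,
\end{equation}
where integrals involving $V$ are taken on $M$. The total mass of $\nu_\tau$ decreases to $\Theta$, and
\begin{equation}\label{dissipation}
\int_{-\log T}^\infty\int|V|^2d\nu_\tau\,d\tau<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{weak}]
The bound on $\min r^2$ is Lemma \ref{sphere}. By the same lemma, the image of each component of $M$ under $F^\lambda_{-1}$ meets $\{r=\sqrt{2m}\}$. Apply Lemma \ref{lower} at such a point, with $a=a_0$ and $\lambda$ large. At the time $s_1=-1-a_0^2/(4m+2)$ the flow $F^\lambda$ has volume at least $ca_0^m$ in $\{r\le\sqrt{2m}+1\}$. Thus $\int_{M^\lambda_{s_1}}\rho_0\ge\theta>0$, and letting $\lambda\to\infty$ we get $\Theta\ge\theta$.

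Put $\tau_i=2\log\lambda_i$. By \eqref{dissipation} there are $\sigma_i\in[\tau_i,\tau_i+1]$ with $\int|V|^2d\nu_{\sigma_i}\to0$. The varifolds defined by $\tF_{\sigma_i}$ have locally bounded mass and, since $H=V-X^\perp/2$, locally bounded first variation. By Allard's compactness theorem \cite[6.4]{Allard}, such a sequence of integral varifolds has a subsequence converging to an integral varifold $W$. For a compactly supported vector field $Y$ on $C(N)$ we pass to the limit in the first variation formula and obtain
\[
\int\mathrm{div}_SY\,dW(x,S)=\frac12\int\la S^\perp X,Y\ra\,dW(x,S).
\]
This is the weak form of \eqref{shrinker}. By Lemma \ref{upper}, $\mu_\tau\{r<a\}\le Ca^m$ for all $a$ and all large $\tau$. So the measures $\nu_{\sigma_i}$ lose no mass at the apex or at infinity, and (1) follows.

For $\varphi\in C^1_c(C(N))$ and fixed $\sigma\in\bfR$, formulas \eqref{variation} and \eqref{dissipation} and the Cauchy-Schwarz inequality give
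\[
\int\varphi\,d\nu_{\tau_i+\sigma}-\int\varphi\,d\nu_{\sigma_i}\to0 .
\]
Hence $\mu_{\tau_i+\sigma}\to\mu$ for every $\sigma$. By \eqref{relation} this is (2).

Next we claim that, if points $x_i\in F^{\lambda_i}_{-1}(M)$ converge along a subsequence to $x\in C(N)$, then $x\in\spt\mu$. Indeed, by Lemma \ref{lower} and (2), for all small $a$ the closed ball of radius $3a$ about $x$ meets the dilation of $\spt\mu$ by $(1+a^2/(4m+2))^{1/2}$. Letting $a\to0$ proves the claim.

In particular $d:=\inf_{\spt\mu}r\le\sqrt{2m}$. By (2), $\limsup\min r(F^{\lambda_i}_{-1})\le d$. Suppose that $\min r(F_{-1}^{\lambda_i})<d'<d$ along a subsequence. Since every component also meets $\{r=\sqrt{2m}\}$, these images meet the compact set $\{r=d'\}$. By the claim so does $\spt\mu$, a contradiction. This proves (3).

If (c) holds, then (3) gives $d^2\ge K_1$ for every limit. If (c) fails, there are $t_i\to T$ with $\min r^2(F_{t_i})/(T-t_i)\to0$. The scales $\lambda_i=(T-t_i)^{-1/2}$ then give a limit with $d=0$.
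\end{proof}

\section{Submanifolds passing close to the apex}

The result of this section does not involve the flow. Here $C$ denotes constants depending only on $(N,g)$ and $m$.

\begin{proposition}\label{sheet}
Let $F_i:M_i\to C(N)$ be immersions of closed $m$-manifolds with $|\II|\le1$ on $\{r\le1\}$. Let $p_i$ be a critical point of $r(F_i)$, and suppose that $\varepsilon_i=r(F_i(p_i))\to0$. Then $N$ contains a unit $m$-hemisphere.

Moreover, identify $T_{p_i}M_i$ isometrically with $\bfR^m$ and put $G_i=F_i\circ\exp_{p_i}$. There are $\eta_i\to0$ such that, for large $i$, $|x|\le1/4$ and $w\in\bfR^m$,
\begin{gather}
r^2(G_i(x))\ge\varepsilon_i^2+\tfrac12|x|^2,\qquad
\bigl|r(G_i(x))-|x|\bigr|\le\varepsilon_i+\tfrac12|x|^2,\label{radius}\\
\bigl||(dG_i)_xw|-|w|\bigr|\le(\eta_i+C|x|^2)|w|.\label{bilip}
\end{gather}
On this ball $r(G_i)$ increases along the rays from $0$.
\end{proposition}

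We first estimate the curvature along geodesics from $p_i$, and then study the limit at the scale $\varepsilon_i$. We may assume that $\varepsilon_i\le1/4$. For a unit speed geodesic $\gamma$ of $M_i$ starting at $p_i$, let $K_i(s)=R^{M_i}(\cdot,\gamma')\gamma'$ be the Jacobi operator at $\gamma(s)$.

\begin{lemma}\label{geodesic}
The inequalities \eqref{radius} hold, $r$ increases along $\gamma|_{[0,1/4]}$, and
\begin{equation}\label{jacobi}
|K_i(s)|\le\frac{C\varepsilon_i^2}{(\varepsilon_i^2+s^2)^2}+C\qquad(0\le s\le1/4).
\end{equation}
\end{lemma}

\begin{proof}
Along $\gamma$ we have $r\le\varepsilon_i+s\le1/2$. So \eqref{hess} gives $(r^2)''\ge1$, while $(r^2)'(0)=0$. Hence $r$ increases and $r^2\ge\varepsilon_i^2+s^2/2$. Moreover $\barn_s(X-s\gamma')=-s\,\II(\gamma',\gamma')$, so that
\begin{equation}\label{angle}
|X-s\gamma'|\le\varepsilon_i+s^2/2 .
\end{equation}
Since $|X|=r$, this proves \eqref{radius}.

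The curvature tensor $\overline R$ of the cone satisfies $|\overline R|\le Cr^{-2}$. As $\barn X=\mathrm{Id}$, it vanishes whenever one of its arguments is $X$. By \eqref{angle}, the sine of the angle between $\gamma'$ and $X$ is at most $(\varepsilon_i+s^2/2)/r$. The Gauss equation therefore gives
\[
|K_i(s)|\le C\,\frac{(\varepsilon_i+s^2/2)^2}{r^4}+C,
\]
and \eqref{jacobi} follows from the lower bound for $r$.
\end{proof}

\begin{lemma}\label{plane}
$N$ contains a unit $m$-hemisphere. Moreover $\varepsilon_i^2K_i(\varepsilon_is)\to0$, uniformly in $\gamma$ and for $s$ in bounded intervals.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Put $\widehat G_i(v)=D_{1/\varepsilon_i}G_i(\varepsilon_iv)$. This is the exponential map of the dilated immersion, composed with that immersion. For $|v|\le1/(4\varepsilon_i)$ we have $1\le r(\widehat G_i(v))\le1+|v|$, and the dilated immersion has $|\II|\le\varepsilon_i$ at these points.

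Since $N$ is compact, we may assume that $(d\widehat G_i)_0$ converges to a linear isometric embedding $\iota:\bfR^m\to T_{(y,1)}C(N)$, whose image is orthogonal to $X$. Let $G(v)=\overline{\exp}(\iota v)$. This map is defined on all of $\bfR^m$, with $r^2(G(v))=1+|v|^2$. Let $E\subset G^*TC(N)$ be the subbundle obtained from $\iota(\bfR^m)$ by parallel transport along rays, and let $\Pi$ be the orthogonal projection onto $E$.

Transport the standard basis along the radial geodesics of the $i$-th dilated submanifold, using its own connection. The resulting frames have ambient covariant derivative $O(\varepsilon_i)$ along these geodesics. By continuous dependence for ordinary differential equations, $\widehat G_i\to G$ locally uniformly, and the frames converge to a radially parallel frame of $E$. By the Gauss equation, the coefficients of the Jacobi equations in these frames also converge locally uniformly. Therefore $\widehat G_i\to G$ in $C^1_{\rm loc}$, and $dG$ takes values in $E$. The tangential projections $\Pi_i$ along $\widehat G_i$ converge locally uniformly to $\Pi$, and $|\barn\Pi_i|\le C\varepsilon_i|d\widehat G_i|$. Hence $\barn\Pi=0$. It follows that
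\begin{equation}\label{parallel}
\barn_w(\Pi X)=\Pi\,dG(w)=dG(w).
\end{equation}

Since $\Pi X$ vanishes at the origin, \eqref{parallel} shows that $\Pi X=s\,\partial_sG(sv)$ along each geodesic $s\mapsto G(sv)$. Differentiate this identity with respect to $v$ in the direction $w$, and use \eqref{parallel} again. The field $J(s)=s\,(dG)_{sv}w$ then satisfies $J=s\barn_sJ$. Thus $(dG)_{sv}w$ is parallel in $s$, and its length is $|w|$. So $G$ is an isometric immersion of Euclidean $\bfR^m$. Its tangent bundle $E$ is parallel, so it is totally geodesic. By the Gauss equation $\overline R$ vanishes on quadruples of vectors in $E$, and this gives $\varepsilon_i^2K_i(\varepsilon_is)\to0$.

Finally let $f:\bfR^m\to N$ be the projection of $G$ to $N$. Then
\[
f^*g=r^{-2}(|dv|^2-dr^2),\qquad r^2=1+|v|^2 .
\]
The same formula holds for the central projection of the hyperplane $\bfR^m\times\{1\}$ onto $S^m_+$. So $f$ is an isometric immersion of $S^m_+$, in coordinates in which great circles are straight lines. The map $G$ sends lines to geodesics of $C(N)$, and these project to reparametrized geodesics of $N$. Hence $f$ is totally geodesic.
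\end{proof}

\begin{proof}[Proof of Proposition \ref{sheet}]
Only \eqref{bilip} remains. Fix $L>0$. Using Lemma \ref{plane} for $u\le L\varepsilon_i$ and \eqref{jacobi} for $u\ge L\varepsilon_i$, we get
\[
I_i(s):=\int_0^su|K_i(u)|\,du\le o(1)+\frac C{1+L^2}+Cs^2\qquad(i\to\infty),
\]
uniformly in $\gamma$ and $s\le1/4$. Since $L$ is arbitrary, $I_i(s)\le o(1)+Cs^2$. In a parallel frame, the Jacobi field with $J(0)=0$ and $J'(0)=w$ satisfies
\[
\frac{J(s)}s=w-\int_0^s\Bigl(1-\frac us\Bigr)uK_i(u)\frac{J(u)}u\,du .
\]
Gronwall's inequality gives $|J(s)/s-w|\le(e^{I_i(s)}-1)|w|$, which implies \eqref{bilip}.
\end{proof}

\section{Self-similar solutions at type I singularities}

We use the following compactness theorem of Breuning \cite[Theorem 1.3]{Breuning}. Let $f_i$ be proper immersions of $m$-manifolds into $\bfR^q$ whose images meet a fixed compact set. Suppose that, in each ball, their volumes and each $|\nabla^l\II|$, $l\ge0$, are bounded uniformly in $i$. Then a subsequence converges smoothly, in the sense of section 1, to a proper immersion.

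The same is true with target $C(N)$. To see this, take an embedding $j$ of $N$ in a Euclidean space and compose with the proper embedding $(y,r)\mapsto(j(y),\log r)$. This preserves the hypotheses on each compact set.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: smooth convergence.} By assumption, the second fundamental form of $\tF_\tau$ is bounded on each set $\{r\le R\}$, uniformly in $\tau$. On compact annuli the cone has bounded geometry. So the standard interior estimates (see \cite{EH} and \cite[Chapter 3]{Ecker}) bound every $|\nabla^l\II|$ on compact subsets of $C(N)$ for large $\tau$. Their proof applies in any codimension, with a function of $r^2$ as the cut-off function. By Lemmas \ref{sphere} and \ref{upper} and Breuning's theorem, a subsequence of $\tF_{\tau_i}$ converges smoothly to a nonempty proper immersion $F_\infty$. We may assume that Theorem \ref{weak} applies to this subsequence, so that $\mu$ is the volume measure of $F_\infty$.

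For $0\le\varphi\in C_c^\infty(C(N))$, the function $\tau\mapsto\int\varphi|V|^2d\nu_\tau$ is integrable by \eqref{dissipation}. Its derivative is bounded by the estimates above, so it tends to $0$; compare \cite[section 2]{Yamamoto}. Thus every smooth limit of $\tF_\tau$ as $\tau\to\infty$ is a self-shrinker. Since every sequence of times has a convergent subsequence, $V$ and all its derivatives tend to $0$ uniformly over compact subsets of $C(N)$. As $\partial_\tau\tF=V$, the immersions $\tF_{\tau_i+\sigma}$ converge smoothly to $F_\infty$ for every $\sigma$, with the same embeddings $\phi_i$. By \eqref{relation} this proves (1).

\emph{Step 2: the sheets near the apex.} Let $F_i$ be $\tF_{\tau_i}$ composed with a fixed dilation, chosen so that $|\II|\le1$ on $\{r\le1\}$. In Steps 2 and 3 we dilate $F_\infty$ in the same way, which does not affect the assertions. Fix $\delta\le1/4$ with $C\delta^2\le1/4$, where $C$ is the constant in \eqref{bilip}, and put $b=\delta/2$.

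Consider the components $P$ of $\{r(F_i)<b\}$ on which $\min r<b/2$. By \eqref{hess}, $r$ has no local maximum in $P$, so it takes the value $3b/4$ at some point of $P$. The intrinsic ball of radius $b/4$ about this point lies in $P\cap\{r>b/2\}$. Since $\II$ is bounded, the volume of this ball has a positive lower bound independent of $i$. By Lemma \ref{upper} the number of these components is bounded.

Pass to a subsequence along which this number is constant and the minimum of $r$ on each component converges. Let $P_i^1,\dots,P_i^k$ be the components whose minima tend to $0$, and let $p_i^1,\dots,p_i^k$ be minimum points. There is $a\in(0,\delta/8)$ such that
\begin{equation}\label{cover}
\{r(F_i)<a\}\subset P_i^1\cup\dots\cup P_i^k\qquad\text{for large }i.
\end{equation}
If $k\ge1$, Proposition \ref{sheet} applies at $p_i^j$. This proves (3).

By \eqref{bilip}, $\exp_{p_i^j}$ is a local diffeomorphism on $\{|x|\le\delta\}$ for large $i$. By \eqref{radius} we have $r>b$ on the image of $\{|x|=\delta\}$. Hence
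\[
\Omega_i^j=\{x:\ |x|<\delta,\ r(F_i(\exp_{p_i^j}x))<b\}
\]
is star-shaped, it contains $\{|x|\le\delta/4\}$, and $\exp_{p_i^j}:\Omega_i^j\to P_i^j$ is a proper local diffeomorphism. So this map is a covering. By \eqref{radius} the only preimage of $p_i^j$ is $0$, and the map is a diffeomorphism.

\emph{Step 3: the limit of the sheets.} Let $B^*$ be the disjoint union of $k$ copies of $\{0<|x|<\delta/4\}$, and let $\Psi_i=\phi_i^{-1}\circ\exp_{p_i^j}$ on the $j$-th copy. By \eqref{radius}, on any compact subset of $B^*$ these maps are defined for large $i$ and take values in a fixed compact subset of $M_\infty$. They are injective by Step 2. With respect to $F_\infty^*\barg$, the differential $(d\Psi_i)_x$ and its inverse have norm at most $1+2C|x|^2+o(1)$. So a subsequence converges locally uniformly to a map $\Psi:B^*\to M_\infty$.

Fix $x_0\in B^*$ and $L>1+2C|x_0|^2$. Choose $\eta>0$ so that both norms are at most $L$ on the closed ball of radius $2\eta$ about $x_0$, for large $i$. Let $|x-x_0|<\eta$ and $t\le\eta$. By path lifting, $\Psi_i(B(x,t))$ contains the ball of radius $t/L$ about $\Psi_i(x)$. Injectivity then gives, in the limit,
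\[
\mathrm{dist}(\Psi(x),\Psi(x'))\ge L^{-1}\min\{|x-x'|,\eta\}\qquad\text{for all }x'\in B^*,
\]
where $|x-x'|=\infty$ for points of different copies. Thus $\Psi$ is injective and has the stated bi-Lipschitz bound. It is open by invariance of domain. The formula for $r(F_\infty\circ\Psi)$ follows from \eqref{radius}.

Let $q\in M_\infty$ and $r_0=r(F_\infty(q))<a$. By \eqref{cover}, along a subsequence $\phi_i(q)=\exp_{p_i^j}x_i$ with $j$ fixed and $x_i\in\Omega_i^j$. By \eqref{radius}, $|x_i|$ is bounded away from $0$, and $\limsup|x_i|\le\sqrt2r_0<\delta/4$. Hence $q\in\Psi(B^*)$.

\emph{Step 4: the number of sheets.} We return to the undilated limit. By Step 3, $\mu\{r<t\}=(k+o(1))\omega_mt^m$ as $t\to0$, where $\omega_m$ is the volume of the unit ball. Together with Lemma \ref{upper} this shows that
\[
I(u):=\int(4\pi u)^{-m/2}e^{-r^2/4u}d\mu\to k\qquad\text{as }u\to0 .
\]
Put $t_i=T-\lambda_i^{-2}$ and $T_i=t_i+u\lambda_i^{-2}$. For any fixed $t<T$, Lemma \ref{upper} and \eqref{mono} give
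\[
I(u)=\lim_{i\to\infty}\int_{M_{t_i}}\rho_{T_i}\le\lim_{i\to\infty}\int_{M_t}\rho_{T_i}=\int_{M_t}\rho_T .
\]
Letting $t\to T$ and then $u\to0$, we obtain $k\le\Theta$. This proves (2).
\end{proof}

\section{Type I and type $\mathrm I_c$ singularities}

We begin with the observation that a flow which satisfies (a) and reaches the apex also satisfies (b). Indeed, $|\partial_tr|\le|H|\le\sqrt{mC_0/(T-t)}$ is integrable in $t$. So $r(F_t)$ converges uniformly to a continuous function on $M$, whose minimum is $0$.

\begin{proof}[Proof of Theorem \ref{criterion}]
(1) By \eqref{hess}, $\II$ does not vanish identically on a closed submanifold. The left side of \eqref{gap} is invariant under dilations. If there is no $\kappa$, we therefore find immersions with $\max|\II|=1$ and $\min r\to0$, and Proposition \ref{sheet} gives a unit $m$-hemisphere. Conversely, the cone over a unit $m$-hemisphere is a totally geodesic isometric immersion of the open upper half-space of $\bfR^{m+1}$ which preserves $r$. The unit spheres centered at $(0,\dots,0,1+\varepsilon)$ violate \eqref{gap} for small $\varepsilon>0$.

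(2) This follows from \eqref{gap}, the bound $\min r^2(F_t)\le2m(T-t)$, and the observation above.

(3) Let $f:O\to N$ be the extension, where $O\subset S^m$ is an open neighborhood of the closed upper hemisphere. Let $U\subset\bfR^{m+1}\setminus\{0\}$ be the cone over $O$, with the metric $g'=dr^2+r^2f^*g$, $r=|x|$. The induced map $(U,g')\to C(N)$ is isometric and totally geodesic, and it preserves $r$. So it suffices to construct the flow in $(U,g')$.

We first replace $g'$ by a metric which is smooth at the origin. Write $x=(x',z)\in\bfR^m\times\bfR$ and $g'=g_0+h$, where $g_0$ is Euclidean. The components of $h$ are smooth on $U$, homogeneous of degree $0$, and zero for $z\ge0$. In a conical neighborhood of $\{z=0\}$ we thus have
\begin{equation}\label{flat}
|\partial^\alpha h|\le C_{\alpha,l}\,|x|^{-|\alpha|}\bigl(|z|/|x|\bigr)^l\qquad\text{for all }\alpha,\ l.
\end{equation}
Let $\chi:\bfR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For small $\delta>0$ put
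\[
\widehat g=g_0+\chi\bigl(z/|x|^{3/2}\bigr)h\qquad\text{on }Y=\{|x|<\delta\}\cup\{z>0\}.
\]
The second term is supported in $\{-2|x|^{3/2}\le z\le0\}$. By \eqref{flat}, each of its derivatives vanishes to infinite order at $0$. Hence $\widehat g$ is a smooth metric on $Y$ which agrees with $g_0$ to infinite order at $0$. It equals $g'$ on the open set
\[
Z=\{x\in Y:\ z>-|x|^{3/2}\}\subset U .
\]

Take the unit sphere centered at $(0,1)$. Over $\{|x'|<\delta/2\}$, interpolate with a cut-off function between its lower graph and the function $-|x'|^2$. This gives an embedded sphere $\Sigma\subset Z\cup\{0\}$ which near $0$ is the graph $z=-|x'|^2$. For $\xi=(\xi_0,\xi')\in\bfR\times\bfR^m$ with $|\xi|\le\beta$, let $\Sigma_\xi$ be the image of $\Sigma$ under
\[
(x',z)\mapsto(x',z+\xi_0+\xi'\cdot x').
\]
For small $\beta$, the mean curvature flows of $\Sigma_\xi$ in $(Y,\widehat g)$ exist on a common interval $[0,t_1]$, and they depend continuously on $\xi$ in the $C^\infty$ topology.

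For $\xi=0$ and $t=0$ the vertical velocity at the origin is $-2m$. We can therefore choose $\eta\le1/4$, and then decrease $\beta$ and $t_1$, so that each of these flows consists of two parts. One is a graph $z=u_\xi(x',t)$ over $\{|x'|\le\eta\}$ with
\[
-3m\le\partial_tu_\xi\le-m,\qquad D^2u_\xi\ge-4\,\mathrm{Id}.
\]
The other stays in a fixed compact subset of $Z$.

The continuous map $\xi\mapsto(u_\xi(0,T),Du_\xi(0,T))$ converges uniformly to the identity as $T\to0$. By Brouwer's fixed point theorem it has a zero $\xi$ when $T>0$ is small. For this $\xi$ and for $t<T$,
\[
u_\xi(x',t)\ge m(T-t)-2|x'|^2>-|x'|^{3/2},\qquad 0<u_\xi(0,t)\le3m(T-t).
\]
So for $t<T$ the flow lies in $Z$, where it is a mean curvature flow for $g'$, and $\min r\le3m(T-t)$. Its second fundamental form is bounded, because it is smooth in $(Y,\widehat g)$ up to time $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
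By Theorem \ref{criterion} it is enough to show that a unit $m$-hemisphere $f$ extends as in (3). Let $e$ be the pole of $S^m_+$. Then $f=\exp_{f(e)}\circ\,df_e\circ\exp_e^{-1}$, and this formula extends $f$ smoothly to $S^m\setminus\{-e\}$. By continuity the extension is an immersion near the closed hemisphere. If $m=1$ it is a geodesic. If $m=n$ it is a local diffeomorphism there, and so it is totally geodesic for the induced metric. If $g$ is analytic, then $\nabla df$ is analytic and vanishes on $S^m_+$, hence everywhere.

Einstein metrics are real analytic \cite{DK}. A unit $n$-hemisphere gives an open set of constant curvature $1$, so a connected Einstein manifold which contains one has constant curvature $1$.
\end{proof}

\section{Examples and uniqueness of the limit}

\begin{example}
Let $N=S^m$. Take the disjoint union of the flow in Theorem \ref{criterion} (3) and the spheres $\{r^2=2m(T-t)\}$. The curvature of this flow blows up at the apex at exactly the type I rate, and (c) fails. The limit in Theorem \ref{main} is the union of a sphere and a punctured hyperplane, with $k=1$.
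\end{example}

The remaining examples use the construction of \cite[Example 6.1]{FHY}. A mean curvature flow $\Phi:M\times[0,\infty)\to N$ gives the flow
\[
F_t=\bigl(\Phi_{\alpha(t)},\sqrt{2m(T-t)}\bigr),\qquad\alpha(t)=-\frac1{2m}\log\Bigl(1-\frac tT\Bigr),
\]
in $C(N)$. It is of type $\mathrm I_c$ if $\Phi$ has bounded second fundamental form. These flows show that the constant $2m$ in Theorem \ref{weak} is optimal.

\begin{example}
Chen and Sun \cite{CS} construct flows $\Phi$ of connected embedded hypersurfaces in closed manifolds which converge to minimal hypersurfaces with multiplicity two. So the varifold $W$ can have multiplicity two even when each $F_t$ is an embedding of a connected manifold.
\end{example}

\begin{example}
Let $N$ be a hyperbolic surface with a cusp, and let $\Phi$ be the flow of a closed horocycle. It has curvature $1$ and leaves every compact set. Then $F$ is of type $\mathrm I_c$, but its rescalings have no nonempty limit in $C(N)$. Thus the compactness of $N$ is needed.
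\end{example}

\begin{example}
There is a smooth function $u$ on $\bfR^2$ such that a bounded trajectory $z(t)$ of $-\nabla u$ accumulates at every point of a circle \cite[Chapter 1]{PdM}. After cutting off $u$ we may regard it as a function on a large flat torus $T^2$. Let $N=T^2\times S^m$ with the metric $g_{T^2}+e^{2u/m}g_{S^m}$. The fibers $\{z\}\times S^m$ are totally umbilic, with mean curvature vector $-\nabla u$. Hence $\{z(t)\}\times S^m$ is a mean curvature flow with bounded second fundamental form. The associated flow in $C(N)$ is of type $\mathrm I_c$ and has a circle of different limits.
\end{example}

For analytic links, compact limits cannot behave in this way. The argument is Simon's \cite{Simon}, in the form used by Schulze \cite{Schulze} in Euclidean space.

\begin{proposition}
In Theorem \ref{main}, suppose that $g$ is real analytic, that $M$ is connected, and that one limit $M_\infty$ has a compact component. Then $M_\infty$ is diffeomorphic to $M$, and $F^\lambda_s$ converges smoothly to $D_{\sqrt{-s}}\circ F_\infty$ as $\lambda\to\infty$, without passing to a subsequence.
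\end{proposition}

\begin{proof}
The image of the compact component under $\phi_i$ is open and closed in $M$, so $M_\infty\cong M$. For a small normal field $u$ along $F_\infty$, let $\mathcal E(u)$ be the integral of $(4\pi)^{-m/2}e^{-r^2/4}$ over its graph. This is an elliptic functional whose integrand is analytic in $(u,\nabla u)$. It has a critical point at $0$, and $\mathcal E(0)=\Theta$. By \cite[Theorem 3]{Simon} there are $\sigma>0$ and $\vartheta\in(0,1/2]$ such that
\[
|\mathcal E(u)-\Theta|^{1-\vartheta}\le C\|V\|_{L^2}\qquad\text{if }\|u\|_{C^3}<\sigma .
\]
Starting at $\tau_i$, write $\tF_\tau$ as the graph of $u(\tau)$ for as long as $\|u\|_{C^3}<\sigma$. On this interval $|\partial_\tau u|\le C|V|$. While $\mathcal E>\Theta$, formula \eqref{variation} gives $-\frac d{d\tau}(\mathcal E-\Theta)^\vartheta\ge c\|V\|_{L^2}$. If $\mathcal E=\Theta$ at some time, the flow is stationary from then on. Hence
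\[
\|u(\tau)\|_{L^2}\le\|u(\tau_i)\|_{L^2}+C\bigl(\mathcal E(u(\tau_i))-\Theta\bigr)^\vartheta ,
\]
and the right side tends to $0$ as $i\to\infty$. By Step 1 in section 5, $u$ is bounded in every $C^l$ on this interval. By interpolation each $C^l$ norm of $u$ is therefore uniformly small for large $i$. So the interval is $[\tau_i,\infty)$, and $u(\tau)\to0$ smoothly as $\tau\to\infty$.
\end{proof}

\end{document}
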